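\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, tikz-cd}
\usepackage{mathpazo}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep}
\setlist[enumerate,1]{label=(\alph*)}
\usepackage{amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\kbar}{\bar{k}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Perf}{Perf}

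\title{A Frobenius fiber sequence for the equivariant\\ $K$-theory of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chan and Vogeli which computes the $RO(G)$-graded $K$-groups of a finite field with Galois group $G$ in terms of the coefficients of $\HZ$. We show that the $1$-connective cover of the equivariant $K$-theory spectrum is the fiber of Frobenius minus the identity on a coinduced $G$-spectrum. The splitting of Mackey functors and the ring structure then follow from two long exact sequences. The proof uses no spectral sequences, Tate spectra, or higher group cohomology.

\vspace{\medskipamount}\noindent\textbf{MSC 2020}: 19D50 (Primary), 19L47, 55P91, 55Q91 (Secondary)
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Quillen computed the algebraic $K$-theory of a finite field by means of a fiber sequence: the space $BGL(\bbF_q)^+$ is the fiber of $\Psi^q-1$ on $BU$ \cite{Quillen}. The purpose of this paper is to show that a fiber sequence of the same kind controls the equivariant form of his computation.

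When a finite group $G$ acts on a ring $R$, constructions of Merling \cite{Merling} and of Barwick--Glasman--Shah \cite{BGS} refine $K(R)$ to a genuine $G$-spectrum $K_G(R)$, whose homotopy groups are graded on the real representation ring $RO(G)$. For a finite field with its Galois action, Elmanto and Zhang computed some of these groups in connection with Artin $L$-functions \cite{EZ}. Chan and Vogeli then determined all of them in terms of the Eilenberg--MacLane spectrum $\HZ$ of the constant Mackey functor \cite{CV}. The coefficients of $\HZ$ for all cyclic groups are the subject of a recent preprint of D.~Zhang \cite{Zhang}.

\subsection{Main result}

Throughout, $k=\bbF_{q^n}$, we fix an algebraic closure $\kbar$, and $G$ is the Galois group of $k/\bbF_q$, generated by $\varphi(x)=x^q$. For $V\in RO(G)$ we write $|V|$ for the virtual dimension, and $\bbZ_V$ for the group $\bbZ$ on which $g\in G$ acts by $\det(g|V)=\pm1$. We reprove the following result.

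\begin{introtheorem}[Chan--Vogeli; Theorem~\ref{thm:split} and Proposition~\ref{prop:products}]\label{thm:A}
For every $V\in RO(G)$ and every subgroup $H\leq G$,
\[
\pi^H_V K_G(k)\cong
\begin{cases}
H^0\bigl(H;K_{|V|}(k)\otimes\bbZ_V\bigr)\oplus\pi^H_V\HZ, & |V|>0,\\
\pi^H_V\HZ, & |V|\leq0.
\end{cases}
\]
As $H$ varies these form an isomorphism of Mackey functors. The ring $\pi^H_\star K_G(k)$ is a split square-zero extension of $\pi^H_\star\HZ$, which acts on the square-zero ideal through restriction to the trivial subgroup.
\end{introtheorem}

This is the main theorem of \cite{CV}, in the full form given by Proposition~5.2.1, Theorem~5.2.3 and Proposition~6.2.1 there. The sign $\bbZ_V$ is left implicit in the introduction of that paper.

\subsection{Overview of key ideas}

The proof in \cite{CV} starts by computing the group homology and cohomology Mackey functors of the $K$-groups of $k$. These are fed into spectral sequences in order to compare the Tate diagrams of $K_G(k)$ and $\HZ$. The comparison produces a pullback square, from which the homotopy of the $1$-connective cover $\tau_{\geq1}K_G(k)$ is obtained.

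We replace all of this by base change to $\kbar$. The Galois extension $k\otimes_{\bbF_q}\kbar$ of $\kbar$ is split, so its $K$-theory is a coinduced $G$-spectrum, and the $RO(G)$-graded homotopy of a coinduced spectrum can be written down at once. The Frobenius of $\kbar$ commutes with $G$, and it allows us to return to $k$.

\begin{introtheorem}[Theorem~\ref{thm:fiber} and Lemma~\ref{lem:coinduced}]\label{thm:B}
There is a fiber sequence of genuine $G$-spectra
\[
\tau_{\geq1}K_G(k)\longrightarrow E\xrightarrow{\ \psi-1\ }E,
\qquad E\simeq F\bigl(G_+,\tau_{\geq1}K(\kbar)\bigr),
\]
where $\psi$ is induced by the Frobenius of $\kbar$. For all $V$ and $H$, restriction identifies $\pi^H_V\tau_{\geq1}K_G(k)$ with the $H$-invariants of $\pi^e_V\tau_{\geq1}K_G(k)$.
\end{introtheorem}

The point is that the positive $K$-groups of $\kbar$ are divisible, which makes $\psi-1$ surjective in every degree. The homotopy groups of the fiber are therefore kernels, and kernels commute with invariants. Theorem~\ref{thm:A} follows because restriction to the trivial subgroup now provides a retraction of $\ul\pi_VK_G(k)$ onto $\ul\pi_V\tau_{\geq1}K_G(k)$. The pullback square of \cite{CV}, and the comparisons of Tate spectra and geometric fixed points proved there, become formal consequences (Corollary~\ref{cor:tate}).

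\subsubsection{Relation to earlier work}

For the trivial group, Theorem~\ref{thm:B} is a known variant of Quillen's fiber sequence; see H\"oning \cite[\S3]{Honing} and Richarz--Scholbach \cite[Corollary~5.11]{RS}. Recovering an object over $\bbF_q$ from the partial Frobenius on its base change is a classical device, familiar from Lang's theorem and from Weil-\'etale cohomology \cite{Lichtenbaum}. That the integer-graded homotopy of $K_G(k)$ consists of fixed point Mackey functors is used in both \cite[Corollary~4.8]{EZ} and \cite{CV}. Our retraction is the adjunction argument with which Chan and Vogeli split extensions \cite[\S3]{CV}, applied directly to $\ul\pi_VK_G(k)$. What is new here, as far as we know, is the equivariant fiber sequence and its use to reach every degree in $RO(G)$.

\subsection*{Outline}

Section~\ref{sec:restriction} fixes notation for the restriction map. Section~\ref{sec:galois} states the two results we take from the literature, due to Quillen and Merling, and applies them to $k\otimes_{\bbF_q}\kbar$. The fiber sequence and the splitting are proved in Section~\ref{sec:proofs}, and products are treated in Section~\ref{sec:products}.

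\section{Restriction to the trivial subgroup}\label{sec:restriction}

All $G$-spectra are genuine. We write $\pi^H_VX=[G/H_+\wedge S^V,X]^G$, and $\ul\pi_VX$ for the Mackey functor formed by these groups. The cover $\tau_{\geq1}X\to X$ is the one which preserves $\ul\pi_j$ for integers $j\geq1$ and kills it for $j\leq0$.

The group $G$ acts on $\pi^e_VX=[S^V,X]$ by conjugation. Since $g$ acts on $S^V$ with degree $\det(g|V)$, there is an isomorphism of $G$-modules
\[
\pi^e_VX\cong\pi^e_{|V|}X\otimes\bbZ_V,
\]
natural in $X$. For a $G$-module $M$, let $\ul R(M)$ be the fixed point Mackey functor $G/H\mapsto M^H$. The restriction maps $\pi^H_VX\to(\pi^e_VX)^H$ form a natural map of Mackey functors
\[
\rho\colon\ul\pi_VX\longrightarrow\ul R(\pi^e_VX);
\]
compatibility with transfers is the double coset formula.

\begin{definition}
A $G$-spectrum $X$ \emph{satisfies descent in degree $V$} if this map is an isomorphism.
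\end{definition}

For a nonequivariant spectrum $Y$, let $\Coind Y=F(G_+,Y)$. The functor $\Coind$ is right adjoint to the underlying spectrum functor.

\begin{lemma}\label{lem:formal}
Let $Y$ be a spectrum and let $f\colon X\to X'$ be a map of $G$-spectra.
\begin{enumerate}
\item We have $\pi^H_V\Coind Y\cong\Map(G/H,\pi_{|V|}Y)$, and $\Coind Y$ satisfies descent in every degree.
\item If $X$ and $X'$ satisfy descent in all integer degrees and $f$ is an isomorphism on $\pi^e_*$, then $f$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, $\pi^H_V\Coind Y=[G/H_+\wedge S^V,Y]=\Map(G/H,[S^V,Y])$. Restriction is induced by the projection $G\to G/H$, and the action of $G$ at level $G/e$ by right translation. So restriction is the inclusion of the $H$-invariant functions in $\Map(G,[S^V,Y])$, which proves (a). In (b), the map $\ul\pi_jf$ is identified with the isomorphism $\ul R(\pi^e_jf)$ for every integer $j$.
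\end{proof}

\section{The Galois and Frobenius actions on $K$-theory}\label{sec:galois}

\subsection{The theorems of Quillen and Merling}

We use Quillen's computation in the form it takes after passing to the colimit over the finite subfields of $\kbar$.

\begin{theorem}[{\cite[Theorem~8 and p.~585]{Quillen}}]\label{thm:quillen}
Let $i,j,d$ be positive integers.
\begin{enumerate}
\item We have $K_{2i}(\kbar)=0$ and $K_{2i-1}(\kbar)\cong\bigoplus_{\ell\nmid q}\bbQ_\ell/\bbZ_\ell$. In particular these groups are divisible.
\item The automorphism $y\mapsto y^q$ acts on $K_{2i-1}(\kbar)$ as multiplication by $q^i$.
\item The map $K_j(\bbF_{q^d})\to K_j(\kbar)$ is injective, and its image is the subgroup fixed by $y\mapsto y^{q^d}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{Merling}}]\label{thm:merling}
There is a functor $K_G$ from $G$-rings to connective $G$-spectra. The underlying spectrum of $K_G(R)$ is naturally $K(R)$, and $G$ acts on its homotopy groups through the action on $R$. If $R$ is commutative and $G$-Galois over $R^G$, then $\pi^H_*K_G(R)\cong K_*(R^H)$ for all $H\leq G$, and restriction to the trivial subgroup is induced by the inclusion $R^H\subseteq R$.
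\end{theorem}

The last sentence is usually stated for $H=G$, so we recall why it holds in this form. The spectrum $K_G(R)^H$ is the $K$-theory of finitely generated projective $R$-modules with a semilinear $H$-action, and restriction forgets the action. By Galois descent, extension of scalars identifies this category with that of finitely generated projective $R^H$-modules. In the model of \cite[\S8]{BGS} one has $K_G(R)^H=K(\Perf(R)^{hH})$, and the equivalence $\Perf(R^H)\simeq\Perf(R)^{hH}$ gives the same conclusion. Our arguments therefore apply to either model, and no comparison between them is needed.

Theorem~\ref{thm:quillen}(c) gives $K_j(k^H)=K_j(k)^H$ for $j>0$, and for $j=0$ both sides are $\bbZ$. Thus $K_G(k)$ satisfies descent in all integer degrees, and so does
\[
C:=\tau_{\geq1}K_G(k).
\]
In particular $\ul\pi_0K_G(k)=\ul R(\bbZ)=\ul\bbZ$, and we have a fiber sequence
\begin{equation}\label{eq:postnikov}
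C\longrightarrow K_G(k)\xrightarrow{\ \tau\ }\HZ.
\end{equation}

\subsection{Base change to the algebraic closure}

Let $A=\Map(G,\kbar)$, with $G$ acting by $(hf)(g)=f(gh)$. This is the split $G$-Galois extension of $\kbar$. Define maps of $G$-rings $\iota\colon k\to A$ and $\psi\colon A\to A$ by
\[
\iota(x)(g)=g(x),\qquad (\psi f)(g)=f(\varphi^{-1}g)^q.
\]
They satisfy $\psi\iota=\iota$. (Under the usual isomorphism $k\otimes_{\bbF_q}\kbar\cong A$ they are $x\mapsto x\otimes1$ and $x\otimes y\mapsto x\otimes y^q$.) Since $K$-theory preserves finite products, we have
\begin{equation}\label{eq:KA}
K_j(A^H)=\Map(G/H,K_j(\kbar))=K_j(A)^H.
\end{equation}
Set $E:=\tau_{\geq1}K_G(A)$. We keep the names $\iota\colon C\to E$ and $\psi\colon E\to E$ for the induced maps of $G$-spectra.

\begin{lemma}\label{lem:coinduced}
There is an equivalence of $G$-spectra $E\simeq\Coind\tau_{\geq1}K(\kbar)$.
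\end{lemma}

\begin{proof}
Evaluation at $e\in G$ is a ring map $A\to\kbar$. It induces a map of underlying spectra $E\to\tau_{\geq1}K(\kbar)$, with adjoint $E\to\Coind\tau_{\geq1}K(\kbar)$. On $\pi^e_j$ for $j>0$ the adjoint is the isomorphism $K_j(A)=\Map(G,K_j(\kbar))$. The source satisfies descent in integer degrees by Theorem~\ref{thm:merling} and \eqref{eq:KA}, so Lemma~\ref{lem:formal} applies.
\end{proof}

\begin{lemma}\label{lem:frobenius}
For $i>0$, the map $\psi^n$ acts on $K_{2i-1}(A)$ as multiplication by $q^{ni}$. For $j>0$, the map $\iota$ is an isomorphism from $K_j(k)$ onto the kernel of $\psi-1$ on $K_j(A)$.
\end{lemma}

\begin{proof}
In positive even degrees all the groups vanish, so let $j=2i-1$. By Theorem~\ref{thm:quillen}(b), the action of $\psi$ on $\Map(G,K_j(\kbar))$ is $(\psi f)(g)=q^if(\varphi^{-1}g)$. This gives the first claim. It also shows that $f$ is fixed by $\psi$ exactly when $f(\varphi g)=q^if(g)$ for all $g$. Hence evaluation at $e$ identifies $\ker(\psi-1)$ with $\{y\in K_j(\kbar): q^{ni}y=y\}$. The composite of $\iota$ with this evaluation is induced by $k\subset\kbar$, and is an isomorphism onto the same subgroup by Theorem~\ref{thm:quillen}(c).
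\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The fiber sequence}

\begin{theorem}\label{thm:fiber}
There is a fiber sequence $C\xrightarrow{\iota}E\xrightarrow{\psi-1}E$, and $C$ satisfies descent in every degree $V\in RO(G)$.
\end{theorem}

\begin{proof}
We first show that $\psi-1$ is surjective on $\pi^H_VE$ for all $V$ and $H$. By Lemmas~\ref{lem:coinduced} and~\ref{lem:formal}(a), this group is zero unless $|V|=2i-1>0$. In that case it is a product of copies of $K_{2i-1}(\kbar)$, hence divisible, and restriction embeds it $\psi$-equivariantly in $\pi^e_VE\cong K_{2i-1}(A)$. So $\psi^n-1$ acts on it as the nonzero integer $q^{ni}-1$, and is surjective. Since $\psi^n-1=(\psi-1)(1+\psi+\dots+\psi^{n-1})$, the map $\psi-1$ is surjective as well.

Let $D$ be the fiber of $\psi-1\colon E\to E$. By surjectivity, the long exact sequence shows that $\pi^H_VD$ is the kernel of $\psi-1$ on $\pi^H_VE$. As taking invariants is left exact, the following diagram has exact rows.
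\[
\begin{tikzcd}
0\ar[r] & \pi^H_VD\ar[r]\ar[d,"\rho"] & \pi^H_VE\ar[r,"\psi-1"]\ar[d,"\cong"] & \pi^H_VE\ar[d,"\cong"]\\
0\ar[r] & (\pi^e_VD)^H\ar[r] & (\pi^e_VE)^H\ar[r,"\psi-1"] & (\pi^e_VE)^H
\end{tikzcd}
\]
Therefore $D$ satisfies descent in every degree.

Because $\psi\iota\simeq\iota$, we may lift $\iota$ to a map $C\to D$. The lift is an isomorphism on $\pi^e_j$: for $j>0$ this is Lemma~\ref{lem:frobenius}, and for $j\leq0$ both groups vanish. Both $C$ and $D$ satisfy descent in integer degrees, so the lift is an equivalence by Lemma~\ref{lem:formal}(b).
\end{proof}

\subsection{The splitting}

For $|V|>0$, let $N_V=\pi^e_VK_G(k)\cong K_{|V|}(k)\otimes\bbZ_V$, and let
\[
r\colon\ul\pi_VK_G(k)\longrightarrow\ul R(N_V)
\]
be the restriction map $\rho$. For $|V|\leq0$, set $N_V=0$ and $r=0$.

\begin{theorem}\label{thm:split}
For every $V\in RO(G)$, the map of Mackey functors
\[
(r,\tau)\colon\ul\pi_VK_G(k)\longrightarrow\ul R(N_V)\oplus\ul\pi_V\HZ
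\]
is an isomorphism.
\end{theorem}

\begin{proof}
For every $V$, the map $C\to K_G(k)$ identifies $\pi^e_VC$ with $N_V$. Under this identification the composite
\[
\ul\pi_VC\longrightarrow\ul\pi_VK_G(k)\xrightarrow{\ r\ }\ul R(N_V)
\]
is the map $\rho$ for $C$, which is an isomorphism by Theorem~\ref{thm:fiber}. So the first arrow is injective for every $V$, and the long exact sequence of \eqref{eq:postnikov} breaks into short exact sequences
\[
0\to\ul\pi_VC\to\ul\pi_VK_G(k)\xrightarrow{\ \tau\ }\ul\pi_V\HZ\to0,
\]
each of which is split by $r$.
\end{proof}

This proves the additive part of Theorem~\ref{thm:A}.

\begin{remark}\label{rem:explicit}
The module $N_V$ vanishes unless $|V|=2i-1>0$. In that case it is $\bbZ/(q^{ni}-1)$, with $\varphi$ acting by $\varepsilon q^i$ for $\varepsilon=\det(\varphi|V)$. If $H$ has index $d$, then $N_V^H$ is the kernel of $(\varepsilon q^i)^d-1$. This integer divides $(\varepsilon q^i)^n-1=q^{ni}-1$, so $N_V^H$ is cyclic of order $q^{di}-\varepsilon^d$.
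\end{remark}

\subsection{Tate spectra and geometric fixed points}

The next result is not needed for Theorem~\ref{thm:A}. It recovers the remaining comparisons between $K_G(k)$ and $\HZ$ in \cite{CV}. As in \cite{GM}, let $\wt EG$ be the cofiber of $EG_+\to S^0$, and write $X^h=F(EG_+,X)$, $\wt X=\wt EG\wedge X$ and $X^t=\wt EG\wedge X^h$.

\begin{corollary}\label{cor:tate}
The square
\[
\begin{tikzcd}
K_G(k)\ar[r,"\tau"]\ar[d] & \HZ\ar[d]\\
K_G(k)^h\ar[r] & \HZ^h
\end{tikzcd}
\]
is a homotopy pullback. The map $\tau$ induces equivalences $\wt{K_G(k)}\simeq\wt{\HZ}$ and $K_G(k)^t\simeq\HZ^t$, and an equivalence $\Phi^HK_G(k)\simeq\Phi^H\HZ$ for every nontrivial subgroup $H$.
\end{corollary}

\begin{proof}
Let $Y=\tau_{\geq1}K(\kbar)$. Since $E\simeq\Coind Y$ and $EG$ is nonequivariantly contractible, the map $E\to E^h$ is an equivalence. The Wirthm\"uller isomorphism gives $E\simeq G_+\wedge Y$, so $\wt E\simeq0$ and $\Phi^HE\simeq0$ for $H\neq e$. All of these functors are exact, so Theorem~\ref{thm:fiber} gives $C\simeq C^h$, $\wt C\simeq0$ and $\Phi^HC\simeq0$, and hence $C^t\simeq0$. Each claim now follows from \eqref{eq:postnikov}.
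\end{proof}

\section{Multiplicative structure}\label{sec:products}

As in \cite{CV}, we give $K_G(k)$ the ring structure coming from the lax symmetric monoidal functor of \cite[\S8]{BGS}. The map $\tau$ is the zeroth Postnikov truncation of a connective ring $G$-spectrum, so it is a ring map. Restriction to the trivial subgroup is also multiplicative. These two facts determine all products.

Fix $H\leq G$. Theorem~\ref{thm:split} gives a decomposition of $RO(G)$-graded groups
\[
\pi^H_\star K_G(k)=I_\star\oplus B_\star,\qquad I_\star=\ker\tau,\quad B_\star=\ker r,
\]
in which $r$ identifies $I_V$ with $N_V^H$ and $\tau$ identifies $B_V$ with $\pi^H_V\HZ$.

\begin{proposition}\label{prop:products}
The products in $\pi^H_\star K_G(k)$ are as follows.
\begin{enumerate}
\item The summand $I_\star$ is an ideal of square zero.
\item The summand $B_\star$ is a subring, and $\tau\colon B_\star\to\pi^H_\star\HZ$ is a ring isomorphism.
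\item Let $x\in I_V$ and $b\in B_W$. If $|W|\neq0$, then $xb=bx=0$. If $|W|=0$, then $xb$ and $bx$ are the unique elements of $I_{V+W}$ which restrict to $\rho(x)\rho(b)$ and $\rho(b)\rho(x)$, where $\rho(b)\in\pi^e_WK_G(k)\cong\bbZ$ acts as an integer.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel $I_\star$ of the ring map $\tau$ is an ideal. It is concentrated in degrees of odd dimension, so it squares to zero. This proves (a).

Next, $\rho$ vanishes on $B_W$ whenever $|W|\neq0$. For $|W|>0$ this is the definition of $B_W$, and for $|W|<0$ the target of $\rho$ is zero. Let $b\in B_W$ and $b'\in B_{W'}$. If $|W+W'|\leq0$, then $B_{W+W'}$ is the whole homotopy group and so contains $bb'$. Otherwise one of $|W|$ and $|W'|$ is nonzero, so $\rho(bb')=\rho(b)\rho(b')=0$, and again $bb'\in B_\star$. Since $1\in B_0$, this proves (b).

Finally, $xb$ and $bx$ lie in the ideal $I_\star$, on which $\rho$ is injective. They are thus determined by $\rho(x)\rho(b)$ and $\rho(b)\rho(x)$, which vanish if $|W|\neq0$. This proves (c), and completes the proof of Theorem~\ref{thm:A}.
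\end{proof}

\end{document}
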